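\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{defn}{Definition}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{splitlem}{Splitting Lemma}
\newtheorem*{chartlem}{Chart Lemma}
\newtheorem*{liftlem}{Lifting Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Cones at infinity without collapsing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Petrunin and Tuschmann on the ends of asymptotically flat manifolds with cone structure at infinity, including its four-dimensional case. The proof rests on comparison geometry and path lifting. It uses no result from the theory of collapsed manifolds.
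\end{abstract}

\maketitle

\section{Introduction}

Consider a complete noncompact Riemannian manifold $(M,g)$ of dimension $m\ge2$ with a base point $p$. Write $r$ for the distance to $p$, and $|K_x|$ for the largest absolute value of a sectional curvature at $x$.

\begin{defn}
$M$ is \emph{asymptotically flat} if $|K_x|\cdot r(x)^2\to0$ as $r(x)\to\infty$.
\end{defn}

\begin{defn}
$M$ has \emph{cone structure at infinity} if, as $\eps\to0$, the pointed spaces $(\eps\cdot M,p)$ Gromov--Hausdorff converge to a metric cone $(C,o)$ with vertex $o$.
\end{defn}

By work of Kasue [K], both properties hold if the curvature decays faster than quadratically. This note gives a new proof of the main result of Petrunin and Tuschmann in [PT].

\begin{thmA}
Suppose that $M$ is asymptotically flat and has cone structure at infinity.
\begin{itemize}
\item[(i)] For large $R$, the set $M\setminus B_R(p)$ has finitely many components $N_i$. Each is a topological manifold with closed boundary, homeomorphic to $\partial N_i\times[0,\infty)$, and $\eps\cdot N_i$ has a Gromov--Hausdorff limit $C_i$ as $\eps\to0$.
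\item[(ii)] A simply connected end $N_i$ is homeomorphic to $\Sp^{m-1}\times[0,\infty)$. Its cone $C_i$ is isometric
\begin{itemize}
\item[(a)] to $\RR^m$, if $m\ne4$;
\item[(b)] to $\RR^4$, $\RR^3$ or $\RR\times[0,\infty)$, if $m=4$.
\end{itemize}
\end{itemize}
\end{thmA}

Under additional hypotheses, (ii)(a) goes back to Greene, Petersen and Zhu [GPZ].

The proof in [PT] obtains torus actions on large annuli from the theory of Cheeger, Fukaya and Gromov [CFG], and uses them to show that large spheres look locally like $\Sp^{l-1}\times\RR^{m-l}$. It then needs the Limit of Covering Geometry Theorem of [PRT] (or the theory of megafolds), Gromov's theorem on almost flat manifolds, and a comparison of homotopy ranks over stratified orbit spaces. None of these enters the proof below. Two insights of [PT] remain: the local model, and the fact that $\pi_2(\Sp^2)\ne0$ accounts for the exception in dimension four.

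\medskip

The idea is to follow one cross-section $\Sigma$ of the end all the way to infinity.

The average mean curvature of the rescaled cross-sections is almost monotone, and this yields the local model. It also shows that, as one moves outwards and rescales, the spherical directions keep their size while the flat directions shrink exponentially.

For $l\ge4$, gluing two hemispheres gives almost isometric immersions of $\Sp^{l-1}\times(\text{ball})$ into $\Sigma$. Because the ball shrinks, each such chart lifts into a later one with room to spare. Lifts of small pieces can therefore be merged, until the identity of $\Sigma$ factors, up to homotopy, through $\Sp^{l-1}$. Hence $l=m$.

For $l=3$ the same argument runs in a circle bundle over $\Sigma$, where $\Sp^3$ takes the place of $\Sp^2$, and gives $m\le4$. The case $l=1$ is a degenerate instance of the argument, and Stokes' theorem excludes $l=2$.

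\medskip

The closest later work is that of Li and Sun [LS]. Starting from Theorem A and using [CFG], they showed that the half-plane in (b) does not occur. They also pointed out that [PT] treats one scale at a time, although a fixed end carries more information; our proof depends on such information. Minerbe [M] and Chen and Li [CL] follow short loops to infinity under stronger decay and holonomy assumptions, and Li and Zhang [LZ] classify the cones of Ricci-flat four-manifolds with quadratic curvature decay.

Several of our tools are borrowed. The smoothing is a variant of the convolution of Greene and Wu [GW]. Building a covering by a sphere from two discs is the idea of Rauch's sphere theorem [R]. The use of the parallelism of the frame bundle under a mere curvature bound follows Ghanaat, Min-Oo and Ruh [GMR]. The Lifting Lemma imitates the construction of stable manifolds in dynamics, and the case $l=2$ uses the familiar devices of invariant cones and closed transversals.

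Section 1 smooths the distance function, Section 2 proves Theorem A, and Section 3 collects a question and two remarks.

\section{Preliminaries}

From now on $M$ is as in Theorem A, and $o(1)$ denotes a quantity that tends to zero uniformly at infinity. Since $C$ is a proper cone, the following two statements hold.
\begin{itemize}
\item[(C1)] Fix $\Lambda>1$. For every $x$ there is a point $x'$ with $r(x')=(\Lambda+o(1))\,r(x)$ and $|xx'|=(\Lambda-1+o(1))\,r(x)$.
\item[(C2)] Fix $\eps>0$. The ball $B_\lambda(p)$ can be covered by balls of radius $\eps\lambda$ whose number stays bounded as $\lambda\to\infty$.
\end{itemize}

Let $x_n\to\infty$ and $\lambda_n=r(x_n)$. Identify $T_{x_n}M$ with $\RR^m$ by an orthonormal frame, and put $e_n(z)=\exp_{x_n}(\lambda_nz)$ for $|z|<1/2$. By Rauch comparison, the metrics $\lambda_n^{-2}e_n^*g$ converge uniformly to the Euclidean metric.

\begin{defn}
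A uniform limit $f$ of the functions $(r\circ e_n)^2/(2\lambda_n^2)$ is called a \emph{blow-down} at $(x_n)$.
\end{defn}

Blow-downs always exist along subsequences. If we move the centres to $e_n(z)$ and transport the frames in parallel, the new blow-down is the germ of $f$ at $z$, shifted and rescaled.

\begin{lem}
Every blow-down $f$ is $C^{1,1}$ and satisfies $0\le\Hess f\le1$ and $|\nabla f|^2=2f$.
\end{lem}

\begin{proof}
On a shortest path from $p$ to $x$ take $p'$ with $r(p')=\eps\,r(x)$. Then $r\le r(p')+\dist_{p'}$, with equality at $x$. Hessian comparison along $p'x$ gives $\Hess(r^2/2)\le(1-\eps)^{-1}+o(1)$ in the barrier sense. As $\eps$ is arbitrary, $f-|z|^2/2$ is concave.

Next take $x'$ as in (C1), with $\Lambda\ge2$. We have $r\ge r(x')-\dist_{x'}$, with equality at $x$ up to $o(r(x))$. Shortest paths from $x'$ to the ball of radius $r(x)/4$ about $x$ stay in $\{r\ge r(x)/2\}$. On this ball, comparison therefore gives $\Hess\dist_{x'}\le\mathrm{const}/(\Lambda\,r(x))$ in the barrier sense. In the limit, $\sqrt{2f}$ has at every point a lower support function with Hessian at least $-\mathrm{const}/\Lambda$. As $\Lambda$ is arbitrary, $\sqrt{2f}$ is convex, and so is $f$.

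Finally, $\sqrt{2f}$ is $1$-Lipschitz, and it decreases at unit rate along limits of lifted shortest paths to $p$. So its gradient has length one.
\end{proof}

Fix a smooth function $\chi\ge0$ with support in $[0,1)$ which equals $1$ near $0$. For a function or tensor field $F$ and for $\delta\le r(x)/4$, set
\[
\av_\delta F(x)=\frac{\int_M\sum_\gamma\chi(|\gamma|/\delta)\,F_\gamma\,dy}{\int_M\sum_\gamma\chi(|\gamma|/\delta)\,dy}.
\]
Here $\gamma$ runs over \emph{all} geodesics from $y$ to $x$, and $F_\gamma$ is the parallel transport of $F(y)$ along $\gamma$. Thus both integrals are integrals over a ball in $T_xM$.

Far out, the geodesics involved have no conjugate points, so they depend smoothly on $x$. By Jacobi field comparison, $|\gamma|^2/2$ has Hessian $g+o(1)$ in $x$, and the transport has covariant derivative $o(1/r)$. Rescale so that $r(x)=1$, and keep the rescaled $\delta$ bounded away from zero. Differentiating under the integral, we find that the value and first derivative of $\av_\delta F$ at $x$ agree with those of the Euclidean convolution of the lift of $F$, up to $o(1)$ times the local supremum of $|F|$. For functions the same holds for the Hessian.

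\begin{prop}[Smooth distance]
Outside a compact set there is a smooth function $\rho>0$ such that, with $Q=\Hess(\rho^2/2)$,
\begin{equation}\label{rho}
\rho/r\to1,\qquad|\nabla\rho|\to1,\qquad-o(1)\le Q\le1+o(1),\qquad Q\nabla\rho=\nabla\rho+o(1).
\end{equation}
Every shortest path from $x$ to $p$ starts in the direction $-\nabla\rho+o(1)$.
\end{prop}

\begin{proof}
By the Lemma, a blow-down satisfies $(\Hess f)\nabla f=\nabla f$ almost everywhere, and $\nabla f$ is $1$-Lipschitz. Its convolution $f_\sigma$ at scale $\sigma$ is therefore $O(\sigma)$-close to $f$ in $C^1$, and
\[
0\le\Hess f_\sigma\le1,\qquad(\Hess f_\sigma)\nabla f_\sigma=\nabla f_\sigma+O(\sigma).
\]
So on $\{2^j\le r\le2^{j+2}\}$ the function $F_j=\av_{\sigma2^j}(r^2/2)$ has the properties required of $\rho^2/2$, with errors $O(\sigma)+o(1)$. Let $\sigma=\sigma_j$ tend to zero so slowly that these errors tend to zero. On the common domain of $F_j$ and $F_{j+1}$, their values differ by $o(r^2)$ and their gradients by $o(r)$. Joining them by a cutoff function of $F_j/4^j$ thus preserves \eqref{rho}.

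For the last claim, note that $\nabla\rho(x_n)\to\nabla f(0)$ because $Q$ is bounded, and that $-\nabla f(0)$ is the only direction in which $\sqrt{2f}$ decreases at unit rate.
\end{proof}

\section{Proofs}

Put $\nu=\nabla\rho/|\nabla\rho|$ and $\xi=\rho\nabla\rho/|\nabla\rho|^2$. The flow of $\xi$ increases $t=\log\rho$ at unit rate, and \eqref{rho} gives $\nabla\xi=Q+o(1)$.

\subsection*{Proof of part (i) of Theorem A}
The flow of $\xi$ identifies a neighbourhood of infinity with the product of a closed manifold and a ray. By the Proposition and the first variation formula, $r$ strictly increases along the flow lines. So for large $R$ each of them meets $\{r=R\}$ exactly once. This gives the finitely many ends $N_i\cong\partial N_i\times[0,\infty)$.

Along a suitable subsequence of any sequence $\eps\to0$, the sets $\eps\cdot N_i$ converge to closed subsets which cover $C$. They meet only at $o$, since a path between different ends passes through $B_R(p)$. Each remains connected when $o$ is removed, since the annuli in $N_i$ are connected. So they are the closures of the finitely many components of $C\setminus\{o\}$. The limit points of the continuous precompact family $\eps\cdot N_i$ thus form a finite connected set, that is, a single point. \qed

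\subsection*{Proof of part (ii) of Theorem A}
Fix a simply connected end $N=N_i$. The flow of $\xi$ identifies the level sets $\Sigma_t=N\cap\{\rho=e^t\}$ with one closed simply connected manifold $\Sigma$, which is homeomorphic to $\partial N$. Let $g_t$ be the metric induced on $\Sigma_t=\Sigma$ by $e^{-2t}g$.

In the metric $e^{-2t}g$, the projection along $\xi$ onto $\Sigma_t$ is $(1+O(\eps))$-Lipschitz on an $\eps$-neighbourhood of $\Sigma_t$. So small intrinsic and extrinsic distances in $\Sigma_t$ nearly agree. It follows that $(\Sigma,g_t)$ converges to the unit sphere $L$ of $C_i$, taken with its length metric, and $C_i$ is the cone over $L$. We must show that $\Sigma$ is a sphere, and that either $L=\Sp^{m-1}$, or $m=4$ and $L$ is $\Sp^2$ or $[0,\pi]$.

\begin{splitlem}
For a suitable choice of $\rho$ there is, far out in $N$, a smooth field $\Pi$ of orthogonal projections of constant rank $l\ge1$ such that
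\begin{equation}\label{split}
Q=\Pi+o(1),\qquad\rho\,\nabla\Pi=o(1),\qquad\Pi\nu=\nu.
\end{equation}
\end{splitlem}

The proof is postponed to the end of this section.

Write $T\Sigma_t=H\oplus V$, where $V=\ker\Pi$ and $H$ has rank $l-1$. Let $g_t=g_t^H+g_t^V$ be the corresponding decomposition into quadratic forms. A flow-invariant field $X$ tangent to the level sets satisfies $\nabla_\xi X=\nabla_X\xi=\Pi X+o(|X|)$. Since $\nabla_\xi\Pi=o(1)$, we get
\begin{equation}\label{evol}
\partial_tg_t^H=o(1),\qquad\partial_tg_t^V=-2g_t^V+o(1),
\end{equation}
with errors measured in $g_t$. Note also that $\rho\nabla\nu=\Pi_H+o(1)$, where $\Pi_H=\Pi-\nu\otimes\nu$ is the projection onto $H$. Hence $\rho\nabla\Pi_H$ is bounded and $\nabla_\xi\Pi_H=o(1)$.

\medskip

\emph{We first show that $l\ne2$.} Otherwise $H$ is a trivial line bundle, so $g_t^H=\eta_t^2$ for a family of $1$-forms $\eta_t$, and $d\eta_t$ is bounded with respect to $g_t$. Fix a large $t_0$ and close up a recurrent trajectory of $H$ by a $C^1$-small perturbation. This gives a closed curve $c$ in $\Sigma$ with $\eta_t(\dot c)>0$ and $g^H_t(\dot c,\dot c)>g_t^V(\dot c,\dot c)$ at $t=t_0$. By \eqref{evol} these inequalities persist for $t\ge t_0$, and $\eta_t(\dot c)$ decays no faster than $e^{-t/4}$.

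Span $c$ by a smooth disc $D$. Every tangent $2$-plane meets $V$, so by \eqref{evol} the $g_t$-area of $D$ is $O(e^{-t/2})$. Stokes' theorem now gives the contradiction
\[
0<\mathrm{const}\cdot e^{-t/4}\le\int_c\eta_t=\int_Dd\eta_t=O(e^{-t/2}).
\]

\medskip

In the remaining cases we define a closed manifold $Y$ with quadratic forms $h_t$, and a model space $(S,g_S)$ with a map $w$ to the unit sphere of $\RR^l$.
\begin{itemize}
\item If $l=1$, let $Y=\Sigma$ and $h_t=0$. Let $S$ be a point and $w=1$.
\item If $l\ge4$, let $Y=\Sigma$ and $h_t=g_t^H$. Let $S=\Sp^{l-1}$ and let $w$ be the inclusion.
\item If $l=3$, orient $H$ and give it the connection induced from $TM$. Let $Y$ be its unit circle bundle over $\Sigma_t$, with connection form $\beta_t$, and let $h_t=g_t^H+\beta_t^2$. Different levels are identified by parallel transport along $\xi$. Let $S$ be the double cover of the space of orthonormal pairs $(w,e)$ in $\RR^3$, with $g_S=|dw|^2+\langle de,w\times e\rangle^2$. This is a round $3$-sphere of radius $2$.
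\end{itemize}
The metric of $Y$ at time $t$ is $h_t+g_t^V$.

For $l=3$, the form $\partial_t\beta_t$ is the curvature of $H$ contracted with $\xi$. By the Gauss equation it is $o(1)$, because $\nabla_\xi\Pi_H=o(1)$. So in all three cases \eqref{evol} gives, for bounded $s$,
\begin{equation}\label{shrink}
h_{t+s}=h_t+o(1),\qquad g^V_{t+s}=e^{-2s}g_t^V+o(1).
\end{equation}

Let $D_R=\{v\in\RR^{m-l}:|v|\le R\}$, and fix a centre $z_0=(s_0,0)$ in $S\times D_R$.

\begin{chartlem}
Fix $R$ and $\eps>0$. For all large $t$ and all $y\in Y$ there is a smooth map $\varphi\colon S\times D_R\to Y$ with $\varphi(z_0)=y$ such that $\varphi^*h_t$, $\varphi^*g_t^H$ and $\varphi^*g_t^V$ are $\eps$-close to $g_S$, $|dw|^2$ and $|dv|^2$, respectively.
\end{chartlem}

This too is proved below. We call $\varphi$ a \emph{chart at time $t$ centred at $y$}. It is an almost isometric local diffeomorphism, and need not be injective. The next statement is the heart of the argument.

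\begin{liftlem}
Every continuous map from a closed simply connected smooth manifold to $Y$ factors through $S$ up to homotopy.
\end{liftlem}

\begin{proof}
We use charts with fixed large $R$ and small $\eps$, at the times $t_0,t_0+3,t_0+6,\dots$, where $t_0$ is large. Call $S\times D_{10}$ the \emph{core}. We claim:

\smallskip
$(*)$ \emph{Let $\varphi$ be a chart at time $t$, let $z$ lie in the core, and let $\varphi'$ be a chart at time $t+3$ centred at $\varphi(z)$. Then the restriction of $\varphi$ to the core lifts through $\varphi'$ to a map into the core which sends $z$ to $z_0$.}
\smallskip

Indeed, by \eqref{shrink} the metric at time $t+3$ pulls back under $\varphi$ to a metric close to $g_S+e^{-6}|dv|^2$. In this metric the core has diameter less than $7$. The core is compact and simply connected, so its loops of length at most $20$ contract through loops whose length is bounded in terms of $m$. If $R$ is large compared with this bound, the images of these homotopies lift through $\varphi'$. Lifting paths from $z$ of length less than $8$ therefore gives a well-defined continuous map, and its values lie in $\{|v|<10\}$. This proves $(*)$.

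Call a map $\psi\colon K\to Y$ \emph{small} if, at one of our times, it lifts to the core of a chart. Given any $k\in K$, by $(*)$ it then lifts at every later time to the core of any chart centred at $\psi(k)$, with $k$ going to $z_0$.

Suppose that $K$ is obtained by attaching $K_2$ to $K_1$ along a nonempty connected closed subset of $K_2$, and that $\psi$ is small on $K_1$ and on $K_2$. Then $\psi$ is small. To see this, lift both parts to one late chart centred at the image of a common point. By uniqueness of lifts, they agree on the connected attaching set.

It follows that every map of a cube is small. If not, it would fail to be small on one of two halves, and by repeated bisection on boxes of arbitrarily small diameter. But such boxes lift to a core already at time $t_0$.

The boundary of a cell of dimension at least $2$ is connected. By induction, every map of a finite complex with one vertex and no $1$-cells is small. A closed simply connected manifold is homotopy equivalent to such a complex [H, Proposition 4C.1], and the core deformation retracts to $S$.
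\end{proof}

If $l=1$, the Lifting Lemma makes the identity of $\Sigma$ null-homotopic. This is impossible, since $H_{m-1}(\Sigma)\ne0$.

If $l\ge4$, the identity of $\Sigma$ factors through $\Sp^{l-1}$, and $H_{m-1}(\Sigma)\neq0$ forces $l=m$. A chart is then a local diffeomorphism $\Sp^{m-1}\to\Sigma$, hence a diffeomorphism. It is almost isometric, so $L=\Sp^{m-1}$.

Let $l=3$. If the Euler class of $H$ is nonzero, it is nonzero on $\pi_2(\Sigma)=H_2(\Sigma)$, so $\pi_1(Y)$ is finite. The universal covering of the $m$-manifold $Y$ has nonzero degree and factors through $\Sp^3$ up to homotopy, so $m=3$. If the Euler class vanishes, then $Y=\Sigma\times\Sp^1$. A section $\Sigma\to Y$ factors through $\Sp^3$ up to homotopy, hence so does the identity of $\Sigma$, and $m=4$.

\medskip

It remains to identify $\Sigma$ and $L$ when $l=3$ and $m\in\{3,4\}$. Take charts at times $t=t_n\to\infty$, with $R\to\infty$ and $\eps\to0$. The circle action on $Y$ lifts to a local flow $z\mapsto z\cdot\tau$ on the chart, which preserves the pulled back metrics. By the Chart Lemma its generator converges, up to sign, to that of the Hopf action, which rotates $e$ about $w$.

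\emph{Let $m=3$.} Then $\Sigma$ is a $2$-sphere, $Y$ is its unit tangent bundle, and the chart is the double covering of $Y$. The lifted flow has period $4\pi$, so its orbit space $(\Sigma,g_t)$ converges to that of the Hopf action. Thus $L=\Sp^2$.

\emph{Let $m=4$.} The chart lifts to $\widetilde Y=\Sigma\times\RR$, so the flow line of $z_0$ cannot stay in $\{|v|\le1\}$. Let $a=a_n>0$ be the first time at which it reaches $|v|=1$, say $v=1$. Note that $a_n\to\infty$.

The line bundle $V$ is trivial, so $g_t^V$ is the square of a $1$-form. With the right sign, the pull-back of this form is $dv+o(1)$, and it is invariant under the flow. Hence the function $v(z\cdot\tau)-v(z)$ has differential $o(1)$. By continuity in $\tau$, the flow is defined for $0\le\tau\le a$ on any fixed bounded region. There this function is within $o(1)$ of its value at $z_0$, which lies in $[-1,1]$ and equals $1$ for $\tau=a$. So the average
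\[
u(z)=\frac1a\int_0^av(z\cdot\tau)\,d\tau
\]
satisfies
\[
|u-v|\le2,\qquad du=dv+o(1),\qquad
\frac d{d\tau}\Big|_{\tau=0}u(z\cdot\tau)=\frac{v(z\cdot a)-v(z)}a=\frac{1+o(1)}a.
\]
Thus $\{u=0\}$ is a graph over $S$ and is transverse to the flow. Its projection to $\Sigma$ is a local diffeomorphism, hence a diffeomorphism. So $\Sigma$ is a $3$-sphere.

Every point of a bounded region flows to $\{u=0\}$ in time $O(a)$. Hence two such points with the same image in $\Sigma$ are joined by a flow segment of duration $O(a)$. Pass to a subsequence so that, for each integer $k$, the arcs of maps $\{z\mapsto z\cdot\tau:|\tau|\le ka\}$ converge to a compact connected set of isometries of $S\times\RR$. The union of these sets is a connected abelian group $G$. It contains the Hopf action, so it acts on $\Sp^2\times\RR$ as a connected subgroup of $SO(2)\times\RR$. One of its elements shifts $v$ by $1$.

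Fix $s\ge0$. Shortest paths of $(\Sigma,g_{t+s})$ have bounded length, so they lift horizontally to the chart. By \eqref{shrink} we conclude that
\[
L=\lim_{n\to\infty}(\Sigma,g_{t_n+s})=\bigl(\Sp^2\times\RR,\ |dw|^2+e^{-2s}dv^2\bigr)\big/\,\overline G .
\]
The left side does not depend on $s$. As $s\to\infty$, the right side tends to $\Sp^2$ if $G$ acts trivially on $\Sp^2$, and to $\Sp^2/SO(2)=[0,\pi]$ otherwise. This proves part (ii). \qed

\subsection*{Proof of the Splitting Lemma}
Let $\kappa_1,\dots,\kappa_{m-1}$ be the principal curvatures of $\Sigma_t$ in the metric $e^{-2t}g$, and let $\kappa$ be their sum. By \eqref{rho}, each $\kappa_j$ lies in $[-o(1),1+o(1)]$, and $\kappa=\tr Q-1+o(1)$. In $(M,g)$ the level sets move with normal speed $(1+o(1))\rho$. The variation formulas for area and mean curvature give
\[
\frac d{dt}\vol\Sigma_t=\int_{\Sigma_t}(\kappa+o(1)),\qquad
\frac d{dt}\int_{\Sigma_t}\kappa=\int_{\Sigma_t}\Bigl(\kappa+\kappa^2-\sum\kappa_j^2+o(1)\Bigr).
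\]
Here volumes refer to $g$, the Laplacian of the speed integrates to zero, and the Ricci term is $o(1)$. Writing $\langle\cdot\rangle$ for the mean over $\Sigma_t$ and $\bar\kappa=\langle\kappa\rangle$, we obtain
\begin{equation}\label{mono}
\bar\kappa'=\Bigl\langle\sum\kappa_j(1-\kappa_j)+(\kappa-\bar\kappa)^2\Bigr\rangle+o(1).
\end{equation}

Each term in the mean is at least $-o(1)$. If the mean is small, then at some point all $\kappa_j$ are close to $0$ or $1$ and $\kappa$ is close to $\bar\kappa$, so $\bar\kappa$ is close to an integer. Hence $\bar\kappa$ can eventually cross any given non-integer value only upwards. Being bounded, it converges. Integrating \eqref{mono} over unit intervals shows that its limit is an integer $l-1\ge0$, and that the mean of $E=|\tr Q-l|$ over $N\cap\{\lambda/4\le r\le4\lambda\}$ tends to zero as $\lambda\to\infty$.

By (C2), Bishop--Gromov comparison and the connectedness of this annulus, every ball of radius $\eps\lambda$ centred on $N\cap\{r=\lambda\}$ carries a definite fraction of its volume. The function $\av_{\lambda/100}E$ has gradient $O(1/\lambda)$. Its mean over each such ball tends to zero, because the averaging kernel is symmetric and its normalizing factor is nearly constant. So this function tends to zero uniformly on $N\cap\{r=\lambda\}$.

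Consequently every blow-down $f$ along $N$ satisfies $\Delta f=l$ weakly near $0$ and, by moving the centre, everywhere. Thus $f$ is smooth, and
\[
|\Hess f|^2=\tfrac12\Delta|\nabla f|^2=\Delta f=l.
\]
The entries of $\Hess f$ are harmonic and the sum of their squares is constant, so they are constant. Differentiating $(\Hess f)\nabla f=\nabla f$ shows that $\Hess f$ is an orthogonal projection. Its rank is $l$.

Convolution does not change the Hessian of a quadratic polynomial. So for fixed $\sigma$, the Hessians of the functions $F_j$ in Section 1 converge to $\Hess f$ in every blow-down along $N$. In particular they are independent of $\sigma$ up to $o(1)$. If $\sigma_j\to0$ slowly enough, the lifts of $Q$, in radially parallel frames, therefore converge locally uniformly to the constant $\Hess f$.

It follows that $\av_{2^j/100}Q$ equals $Q+o(1)$ on $N\cap\{2^j\le r\le2^{j+2}\}$ and has covariant derivative $o(1/r)$. Join these fields by a partition of unity in $\log\rho$, and let $\Pi$ be the spectral projection for the eigenvalues near $1$. It has the first two properties in \eqref{split}. Since $\Pi\nu=\nu+o(1)$ and $\rho\nabla\nu=\Pi-\nu\otimes\nu+o(1)$, we also have $\rho\nabla(\Pi\nu-\nu)=o(1)$. Conjugating $\Pi$ by the small rotation which takes the direction of $\Pi\nu$ to $\nu$ thus keeps these two properties and gives the third. \qed

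\subsection*{Proof of the Chart Lemma}
Rescale so that $\rho=1$ on $\Sigma_t$. Put $Z=S\times D_R$ and $F=(w,v)\colon Z\to\RR^l\oplus\RR^{m-l}$. Let $\alpha=(\theta,\omega)$ consist of the solder and connection forms on the orthonormal frame bundle $\mathcal F$ of $M$. We regard frames as isometries $\RR^m\to T_xM$. At the point of $\Sigma_t$ determined by $y$, choose a frame $\Psi_0$ which takes $\RR^l$ to the image of $\Pi$ and $w(s_0)$ to $\nu$. If $l=3$, let it also take $e(s_0)$ to $y$.

It suffices to find a smooth map $\Psi\colon Z\to\mathcal F$ with
\begin{equation}\label{dev}
\Psi(z_0)=\Psi_0,\qquad\Psi^*\alpha=(dF,0)+o(1).
\end{equation}
Indeed, along paths from $z_0$ of bounded length on which \eqref{dev} holds, \eqref{split} integrates to
\[
\Psi^{-1}\Pi\Psi=\mathrm{pr}_{\RR^l}+o(1),\qquad\Psi^{-1}(\rho\nabla\rho)=w+o(1),
\]
together with first derivatives. In particular $\rho=1+o(1)$, so these paths never leave the region where our estimates apply. The differential of the base point map $Z\to M$ has $H$-part $\Psi\,dw+o(1)$ and $V$-part $\Psi\,dv+o(1)$. If $l=3$, the normalized projection of $\Psi e$ to $H$ is a unit section whose connection form is $\pm\langle de,w\times e\rangle+o(1)$. Sliding along $\xi$ for time $o(1)$ back to $\Sigma_t$ gives $\varphi$.

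Suppose first that $Z'\subset Z$ contains $z_0$ and is diffeomorphic to a convex body. Define $\Psi$ on the segments issuing from $z_0$ by the ordinary differential equation $\Psi^*\alpha(\partial_\tau)=(dF(\partial_\tau),0)$. For a variation field $X$ of these segments, the structure equations read
\[
\partial_\tau\bigl(\theta(X)-dF(X)\bigr)=\omega(X)\,dF(\partial_\tau),\qquad
\partial_\tau\,\omega(X)=o(1)\,|\theta(X)|.
\]
Gronwall's inequality gives \eqref{dev} on $Z'$. This settles the case $l=1$.

Otherwise $S$ is a sphere of dimension at least $3$. Cover it by two caps which overlap in an equatorial band containing $s_0$. We obtain solutions $\Psi_1$ and $\Psi_2$ of \eqref{dev} over the two caps, and \emph{their common domain $O$ is simply connected}.

For a frame $\Psi$ and a small vector $b\in\RR^m\oplus\mathfrak{so}(m)$, let $\Psi\cdot b$ be the image of $\Psi$ under the time-one flow of the vector field $\alpha^{-1}(b)$. Along a variation of such flow lines, the value $\zeta$ of $\alpha$ on the variation field satisfies $\zeta'=db+O(|b||\zeta|)$, because $d\alpha$ has bounded coefficients with respect to $\alpha$. So for variable $\Psi$ and $b$,
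\begin{equation}\label{glue}
(\Psi\cdot b)^*\alpha=\Psi^*\alpha+db+O(|b|)\bigl(|\Psi^*\alpha|+|db|\bigr).
\end{equation}
In particular $b\mapsto\Psi\cdot b$ is a local diffeomorphism on a ball of fixed size.

Now solve $\Psi_2=\Psi_1\cdot b$ by continuation along paths in $O$, starting with $b(z_0)=0$. By \eqref{dev} and \eqref{glue} we have $|db|\le\mathrm{const}\cdot|b|+o(1)$. So along paths of bounded length the solution exists, and $b$ and $db$ are $o(1)$. Since $O$ is compact and simply connected, loops of bounded length contract through loops of bounded length, and $b$ is single-valued.

Let $\mu$ be a cutoff function which passes from $0$ to $1$ across the band. By \eqref{glue}, the map $\Psi_1\cdot(\mu b)$ joins $\Psi_1$ to $\Psi_2$ and satisfies \eqref{dev}. \qed

\section{Remarks and Open Questions}

By [LS], the group $G$ which appears for $m=4$ must act trivially on $\Sp^2$.

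\begin{quest}
Can this be seen directly from the lifted circle action, without a torus action on the end?
\end{quest}

A positive answer would make the theorem of Li and Sun independent of collapsing theory as well.

\begin{rem}
The proof of the Splitting Lemma does not use simple connectivity. So every end $N$ in Theorem A has an integer order of volume growth: since $(\log\vol\Sigma_t)'\to l-1$, we have $\vol(N\cap B_\lambda(p))=\lambda^{l+o(1)}$.
\end{rem}

\begin{rem}
The consequences drawn from Theorem A in [PT], among them the classification of asymptotically flat manifolds of nonnegative curvature, use only its statement, so their proofs apply unchanged. The closing remark of [PT] extends the method of that paper to sequences of ends whose asymptotic curvature tends to zero. That extension is not treated here.
\end{rem}

\end{document}
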